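# A short elementary proof of the Erdős–Ko–Rado theorem for perfect hypermatchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filmus and Lindzey proved that, for fixed $k$ and large $n$, the largest partially 2-intersecting families of partitions of $[kn]$ into blocks of size $k$ are the stars. We give a self-contained proof of about two pages, using one switching argument and Azuma's inequality. It needs no eigenvalues, representation theory or spread lemma, and it proves the upper bound together with uniqueness. The same proof covers partially $t$-intersecting families for every $2\le t\le k$.

## 1. Introduction

Let $N=kn$, and let $\mathcal U$ be the set of partitions of $[N]$ into $n$ blocks of size $k$. These are the perfect matchings of the complete $k$-uniform hypergraph on $[N]$.

A partition *joins* a set $T$ if $T$ is contained in one of its blocks. Let $\mathcal S_T$ be the family of all partitions in $\mathcal U$ that join $T$, so that $\mathcal S_\emptyset=\mathcal U$. A family $\mathcal F\subseteq\mathcal U$ is *partially $t$-intersecting* if any two of its members join a common $t$-set. The canonical examples are the *stars* $\mathcal S_T$ with $|T|=t$.

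**Theorem.** *Let $2\le t\le k$, put $c=(2k^2)^{-k^2}$, and let $n$ be sufficiently large in terms of $k$. If $\mathcal F\subseteq\mathcal U$ is partially $t$-intersecting and is not contained in a star, then*
$$|\mathcal F|\le (1-c/2)\,|\mathcal S_{[t]}|.$$
*In particular, the largest partially $t$-intersecting families are exactly the stars.*

For $t=2$, the last sentence is the main theorem of Filmus and Lindzey [4, Section 9], conjectured by Meagher, Shirazi and Stevens [12].

### Previous proofs

Meagher and Moura [11] conjectured that stars are extremal. Godsil and Meagher [6] settled the case $k=t=2$. For general $k$ and large $n$, I know of two proofs.

**The algebraic proof ($t=2$).** Meagher, Shirazi and Stevens [12] proved the upper bound for large $n$, and for all $n$ when $k=3$. They use the ratio bound, a classification of low-dimensional representations of the symmetric group, and Bender's asymptotic enumeration of matrices [2]. Filmus and Lindzey [4] deduce uniqueness from the spectral conclusion of [12]. To do so they compute a spherical function and use a cross-intersection lemma.

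**The spread approximation proof (all $t$).** Kupavskii [7, Theorem 8] proved the bound and uniqueness, and noted that his argument also gives stability. It rests on the spread lemma of Alweiss, Lovett, Wu and Zhang [1]. It then uses refined versions of the approximation and peeling theorems of Kupavskii and Zakharov [8], and counting estimates for partitions.

### What is new

The contribution is the proof, which uses none of the results above. Its main idea is as follows. Given a family $\mathcal A$, let $h(P)$ be the fraction of its members that join no pair joined by $P$. The mean of $h$ is at least a positive constant. If no pair is joined by many members of $\mathcal A$, then swapping two points of $P$ barely changes $h(P)$. So $h$ is concentrated, and almost no partition $P$ can intersect every member of $\mathcal A$.

This observation, Lemma 2 below, replaces both the spectral theory and the spread lemma. Applying it twice locates the star, with no peeling.

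The other ingredients are standard ideas, and all are proved here. Lemma 1 uses the switching method (see McKay [10]), and its case $T=\emptyset$ is a weak form of the count in [2]. Restricting repeatedly to popular elements is the usual first step in sunflower arguments [1, 8]. The last step, in which one member outside a star excludes part of the star, is as in [3, 4, 7]. Martingale concentration was used in a different way for the Erdős matching conjecture by Frankl and Kupavskii [5].

## 2. Preliminaries

Throughout, $k$ and $t$ are fixed and $n$ is large. Write $P(x)$ for the block of $P$ containing $x$, and $\mu$ for the uniform probability measure on $\mathcal U$.

To sample from $\mu$, take $n$ boxes with $k$ slots each and place the $N$ points in the slots by a uniformly random bijection. Thus a star has measure
$$p=\prod_{i=1}^{t-1}\frac{k-i}{N-i}\ \ge\ (kn)^{1-t}.$$
We need two standard facts.

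**(A)** *Let $X\subseteq[N]$ with $|X|<n$, and let $e\not\subseteq X$ be a pair. If membership in $\mathcal E\subseteq\mathcal U$ depends only on the partition induced on $X$, then $\mu(\mathcal E\cap\mathcal S_e)\le\mu(\mathcal E)/n$.*

*Proof.* Write $e=\{x,y\}$ with $y\notin X$, and condition on the slots of $X\cup\{x\}$. At least $(k-1)n$ slots remain for $y$, and at most $k-1$ of them are in the box of $x$. ∎

**(B)** (Azuma's inequality for permutations; Maurey [9].) *Suppose that swapping any two points changes $h:\mathcal U\to\mathbb R$ by at most $L$. Then, for $a>0$,*
$$\mu(h\le \mathbb Eh-a)\le \exp\left(-\frac{a^2}{2NL^2}\right).$$

*Proof.* Reveal the slots of the points $1,\dots,N$ in turn, and let $D_i$ be the change in the conditional expectation of $h$ at step $i$. Suppose slots $u$ and $v$ are both available to point $i$. Exchanging their occupants is a bijection between the completions with $i$ in $u$ and those with $i$ in $v$. Hence $|D_i|\le L$.

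Since $D_i$ has conditional mean zero, convexity gives $\mathbb E[e^{-\lambda D_i}\mid\text{past}]\le\cosh(\lambda L)\le e^{\lambda^2L^2/2}$. Therefore $\mathbb Ee^{-\lambda(h-\mathbb Eh)}\le e^{N\lambda^2L^2/2}$. Apply Markov's inequality with $\lambda=a/(NL^2)$. ∎

## 3. Two lemmas

For $X\subseteq[N]$, call two partitions *$X$-disjoint* if every pair joined by both is contained in $X$.

**Lemma 1.** *Let $Q\in\mathcal U$ and $0\le|T|\le k$. At least $c\,|\mathcal S_T|$ members of $\mathcal S_T$ are $T$-disjoint from $Q$.*

*Proof.* A *conflict* of $P\in\mathcal S_T$ is a pair $e\not\subseteq T$ joined by both $P$ and $Q$. Let $a_j$ be the number of members of $\mathcal S_T$ with at most $j$ conflicts. We must bound $a_0$ from below.

The partition $Q$ joins $n\binom k2$ pairs. By (A), the average number of conflicts over $\mathcal S_T$ is at most $\binom k2<k^2/2$. By Markov's inequality, $a_{k^2-1}\ge|\mathcal S_T|/2$.

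Suppose $P$ has exactly $j\ge1$ conflicts. Fix one of them, $\{x,y\}$, with $x\notin T$. Choose a point $z$ such that
$$z\notin T,\qquad P(z)\cap Q(x)=\emptyset,\qquad Q(z)\cap P(x)=\emptyset .$$
These conditions exclude at most $k+2k^2\le N/2$ points, including all of $P(x)$. Swap $x$ and $z$ in $P$ to obtain $P'\in\mathcal S_T$. The swap destroys the conflict $\{x,y\}$, and by the choice of $z$ it creates none. So $P'$ has at most $j-1$ conflicts.

A given $P'$ arises in at most $N(k-1)^2$ ways, because the swap is determined by choosing $x$, then $y\in Q(x)\setminus\{x\}$, then $z\in P'(y)\setminus\{y\}$. Hence
$$(a_j-a_{j-1})\,N/2\le N(k-1)^2a_{j-1}.$$
This gives $a_j\le2k^2a_{j-1}$, and so $a_0\ge(2k^2)^{1-k^2}|\mathcal S_T|/2\ge c\,|\mathcal S_T|$. ∎

Call a nonempty family $\mathcal A\subseteq\mathcal U$ *$X$-diffuse* if every pair $e\not\subseteq X$ is joined by at most $n^{-2/3}|\mathcal A|$ of its members. Put
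$$\varepsilon=\exp\left(-\frac{c^2n^{1/3}}{8k^3}\right).$$
This tends to zero faster than any power of $n$, so we may assume that $\varepsilon\le cp/2\le p/4$.

**Lemma 2.** *If $\mathcal A$ is $X$-diffuse, then the partitions that are $X$-disjoint from no member of $\mathcal A$ have total measure at most $\varepsilon$.*

*Proof.* Let $h(P)$ be the fraction of members of $\mathcal A$ that are $X$-disjoint from $P$. Applying Lemma 1 with $T=\emptyset$ to each $Q\in\mathcal A$ gives $\mathbb Eh\ge c$.

Swapping two points of $P$ creates fewer than $2k$ newly joined pairs. A member of $\mathcal A$ stops being counted by $h$ only if it joins one of these new pairs that is not contained in $X$. So a swap decreases $h$ by at most $L=2kn^{-2/3}$. Since swaps are reversible, it also increases $h$ by at most $L$. By (B),
$$\mu(h=0)\le\exp\left(-\frac{c^2}{2NL^2}\right)=\varepsilon. \qquad ∎$$

## 4. Proof of the Theorem

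Let $\mathcal F$ be partially $t$-intersecting and not contained in a star. We may assume that $\mu(\mathcal F)\ge p/2$, and so $\mu(\mathcal F)>n^{-t}$.

If two members of $\mathcal F$ are $X$-disjoint, then a $t$-set joined by both must lie in $X$, since $t\ge2$. Lemma 2 therefore gives:

> $(*)$ If $\mathcal F$ has an $X$-diffuse subfamily, then the members of $\mathcal F$ that join no $t$-subset of $X$ have total measure at most $\varepsilon$.

**Step 1: $\mathcal F$ contains a constant fraction of some star.** Start with $\mathcal A=\mathcal F$ and $X=\emptyset$. While $\mathcal A$ is not $X$-diffuse, choose a pair $e\not\subseteq X$ joined by more than $n^{-2/3}|\mathcal A|$ of its members. Replace $\mathcal A$ by $\mathcal A\cap\mathcal S_e$ and $X$ by $X\cup e$.

If this ran for $3t$ rounds, with pairs $e_1,\dots,e_{3t}$, repeated use of (A) would give the contradiction
$$n^{-3t}<n^{-2t}\mu(\mathcal F)\le\mu(\mathcal S_{e_1}\cap\dots\cap\mathcal S_{e_{3t}})\le n^{-3t}.$$
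So the process stops with an $X$-diffuse subfamily of $\mathcal F$, where $|X|\le6t-2$. By $(*)$ and the pigeonhole principle, some $t$-set $T\subseteq X$ satisfies
$$\mu(\mathcal F\cap\mathcal S_T)\ge 2^{-|X|}(p/2-\varepsilon)\ge2^{-6t}p .$$

**Step 2: almost all of $\mathcal F$ lies in that star.** For each pair $e\not\subseteq T$, (A) and Step 1 give
$$\mu(\mathcal F\cap\mathcal S_T\cap\mathcal S_e)\le p/n\le n^{-2/3}\mu(\mathcal F\cap\mathcal S_T).$$
So $\mathcal F\cap\mathcal S_T$ is $T$-diffuse. Applying $(*)$ with $X=T$ gives $\mu(\mathcal F\setminus\mathcal S_T)\le\varepsilon$.

**Step 3: one member outside the star costs too much.** By hypothesis there is some $Q\in\mathcal F\setminus\mathcal S_T$. No member of $\mathcal F$ is $T$-disjoint from $Q$, since otherwise $Q$ would join $T$. By Lemma 1, $\mu(\mathcal F\cap\mathcal S_T)\le(1-c)p$. Together with Step 2, this gives
$$\mu(\mathcal F)\le(1-c)p+\varepsilon\le(1-c/2)\,p. \qquad ∎$$

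**Remark (an explicit threshold).** The Theorem holds for all $n\ge(2k^2)^{12k^2}$. Indeed, the proof uses only
$$n\ge4k+2,\qquad n\ge2^{18t},\qquad n>2k^{t-1},\qquad \varepsilon\le cp/2 .$$
The first three are clear in this range. For the last, put $u=n^{1/12}$, so that $u\ge1/c\ge16k^8$. Then $c^2n^{1/3}/(8k^3)\ge u$ and $u/\ln u\ge\sqrt u\ge12k+1$. Hence
$$\varepsilon\le e^{-u}\le u^{-12k-1}\le cn^{-t}\le cp/2.$$
I have not tried to optimize this threshold. Like the proofs in [4, Section 9] and [7], the argument does not address small $n$.
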